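\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\id}{\mathcal{I}}
\newcommand{\li}{\mathbb{L}(\mathcal{I}^+)}
\newcommand{\lav}{\mathbb{L}}
\newcommand{\mil}{\mathbb{MI}}
\newcommand{\nwd}{\mathsf{nwd}}
\newcommand{\hc}{\mathsf{HC}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\rs}{\upharpoonright}

\title[Cohen Reals in Iterations of Miller and Laver Forcing]{Cohen Reals in Iterations of Miller and Laver Forcing Associated with a Co-ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how many times a forcing associated with a co-ideal must be iterated before a Cohen real appears. For Miller forcing, every finite answer occurs: for each $n\geq 2$ there is an $F_{\sigma\delta}$ $P$-ideal for which exactly $n$ steps are needed. There is also such an ideal for which no finite iteration adds a Cohen real, although the countable support iteration of length $\omega+1$ does. Laver forcing behaves differently. For every Borel ideal, either two steps add a Cohen real, or no countable support iteration adds a Cohen real over the first extension. The dividing line is given by the Kat\v{e}tov order.
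\end{abstract}

\maketitle

\section{Introduction.}

Our ideals live on countable sets, are proper, and contain all finite sets. The complement of an ideal $\id$ is the co-ideal $\id^+$, whose members are called \emph{positive}. For $X\in\id^+$, we put $\id\rs X=\{A\subseteq X:A\in\id\}$. In the \emph{Kat\v{e}tov order}, $\mathcal{J}\leq_K\id$ means that there is a function from the underlying set of $\id$ to that of $\mathcal{J}$ under which preimages of members of $\mathcal{J}$ belong to $\id$. The ideal of nowhere dense sets of rationals is denoted by $\nwd$.

Every co-ideal gives two tree forcings, both ordered by inclusion. A condition of the Laver forcing $\li$ is a tree $T$ of finite sequences with a stem, such that the set $succ_T(\tau)=\{y:\tau^\frown y\in T\}$ is positive for every $\tau\in T$ extending the stem. In a condition of the Miller forcing $\mil(\id^+)$, each node has either one immediate successor or a positive set of them, and each node has an extension of the second kind. The stem is then the shortest node of the second kind. We write $T_\tau$ for the set of nodes of $T$ comparable with $\tau$, and $S\leq_0T$ when $S\subseteq T$ and the stems are equal. Both forcings are proper. The generic real is dominating for the first and unbounded for the second.

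For a single step, the addition of Cohen reals is completely understood, and the two forcings agree.

\begin{theorem}[Sabok and Zapletal \cite{SZ}; Guzm\'an, Nieto-de la Rosa and Ramos-Garc\'ia \cite{GNR}]\label{onestep}
For every ideal $\id$, the following are equivalent:
\begin{enumerate}
\item $\mil(\id^+)$ adds a Cohen real;
\item $\li$ adds a Cohen real;
\item $\nwd\leq_K\id\rs X$ for some $X\in\id^+$.
\end{enumerate}
\end{theorem}

In applications the forcing is iterated, and Theorem \ref{onestep} does not say whether the iteration adds Cohen reals. The usual safeguard is the Laver property. It is characterized in \cite{GNR} by another Kat\v{e}tov condition, and it is shown there to be strictly stronger than adding no Cohen reals. We study what happens in between.

It is known that two steps can do more than one. A real $h\in\omega^\omega$ is \emph{half Cohen} over $V$ if it agrees infinitely often with every element of $\omega^\omega\cap V$. Adding a half Cohen real twice produces a Cohen real, by an argument of Bartoszy\'nski \cite{Bar}. Fremlin asked whether once is enough, and the answer is negative.

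\begin{theorem}[Zapletal \cite{Z}]
There is a proper forcing that adds a half Cohen real and no Cohen real.
\end{theorem}

Tree forcings related to this theorem are studied in \cite{KL} and \cite{GNR}. Another two-step mechanism, which goes back to Miller \cite{Mi}, is to add a dominating real and then an infinitely often equal real bounded by it. For products, three factors may be needed: the cube of Miller forcing adds a Cohen real, while its square does not (see \cite{Sp}). For iterations, we know of no earlier example of an absolutely defined forcing whose first Cohen real appears after more than two steps.

\textbf{Convention:} As in \cite{GNR}, a forcing \emph{adds} a real of some kind if some condition forces that there is one. All iterations have countable support, and the Borel definition of the ideal is reinterpreted at each step.

Our main theorem gives, for every $n$, a forcing that adds ``one $n$-th of a Cohen real''. It also shows that inspecting all finite stages does not suffice to rule out Cohen reals.

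\begin{theorem}\label{A}
For every $1\leq d\leq\omega$ there is an $F_{\sigma\delta}$ $P$-ideal $\id_d$ such that:
\begin{enumerate}
\item the iteration of $\mil(\id_d^+)$ of length $d+1$ adds a Cohen real;
\item no iteration of $\mil(\id_d^+)$ of finite length $n\leq d$ adds a Cohen real, or even a half Cohen real.
\end{enumerate}
\end{theorem}

The ideals have explicit definitions without parameters, and the theorem holds over every ground model.

For Laver forcing there is no such hierarchy. The critical ideals are bounded versions of the ideal $\hc$ of \cite{GNR}. Let $f\in\omega^\omega$ have all values at least $2$. Put $\mathcal{P}_f=\{s\in\omega^{<\omega}:\forall i<|s|\ s(i)<f(i)\}$, and let $\hc_f$ be the ideal on $\mathcal{P}_f$ generated by the sets
\[
H_x=\{s\in\mathcal{P}_f:\forall i<|s|\ s(i)\neq x(i)\},\qquad x\in\textstyle\prod_i f(i).
\]
Consider the following condition on $\id$:
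\begin{equation}\tag{$*$}
\text{for every such $f$ there is $X\in\id^+$ with }\hc_f\leq_K\id\rs X.
\end{equation}

\begin{theorem}\label{B}
Let $\id$ be a Borel ideal.
\begin{enumerate}
\item If $(*)$ fails, then no iteration of $\li$ adds a Cohen real.
\item If $(*)$ holds in some generic extension by $\li$, then the two-step iteration of $\li$ adds a Cohen real.
\end{enumerate}
Consequently, either two steps add a Cohen real, or no iteration of $\li$ adds a Cohen real over the model obtained after its first step.
\end{theorem}

Under a mild absoluteness assumption, $(*)$ is therefore equivalent to the addition of a Cohen real by some iteration (Corollary \ref{equiv}).

In Section 2 we define the ideals $\id_d$. In Section 3 we use $d$ successive unbounded reals to produce a condition that forces a Cohen real. Section 4 introduces the \emph{height} of an extension and shows that each of the first $d$ steps raises it by at most one. Section 5 contains the proof of Theorem \ref{B}.

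Throughout, $V\subseteq U$ means that $U$ is a generic extension of $V$. The letter $r$ always denotes a strictly increasing element of $\omega^\omega$. An interval $[a,b)$ of natural numbers is \emph{$r$-long} if $b>r(a)$.

\section{A family of ideals.}

In this section we define $\id_d$. Roughly, a positive set contains many finite trees of binary strings, each able to meet any dense set on any sufficiently long level. A thin set of levels is exempt from this requirement, and $d$ controls the meaning of ``thin''. The first definition is a norm in the style of Ros{\l}anowski and Shelah \cite{RS}.

\begin{definition}
Let $a<b$. A \emph{test} on $[a,b)$ is a set of $2^{(a+1)^2}$ functions into $2$ whose domains are pairwise disjoint nonempty subintervals of $[a,b)$. A function \emph{passes} the test if it extends one of its members.

For nonempty $C\subseteq 2^{[a,b)}$, let $\|C\|$ be the largest $k\leq(a+1)^2$ such that, given fewer than $2^k$ tests, some element of $C$ passes all of them. The \emph{loss} of $C$ is $\delta(C)=(a+1)^2-\|C\|$.
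\end{definition}

If the interval is too short to carry a test, every nonempty $C$ has loss $0$.

\begin{lemma}\label{norm}
Let $C\subseteq 2^{[a,b)}$ be nonempty.
\begin{enumerate}
\item $\delta(2^{[a,b)})=0$.
\item If $\delta(C)<(a+1)^2$, then every test is passed by an element of $C$.
\item If $C=C_0\cup C_1$, then one of $C_0,C_1$ is nonempty and has loss at most $\delta(C)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take fewer than $2^{(a+1)^2}$ tests. Among all their members, select one whose domain has the least maximum $p$, and discard its test. Each remaining test has at most one member whose domain contains $p$, and we discard that member. The domains that are left lie above $p$. Repeating this, we select one member of each test, with pairwise disjoint domains. Any common extension passes all the tests.

(2) This is the definition of $\|C\|\geq1$.

(3) The case $\|C\|=0$ is trivial, so let $\|C\|=k+1$. If the claim fails, then for each of $C_0$ and $C_1$ there is a family of fewer than $2^k$ tests such that no element of that set passes all of them. The union of the two families contradicts $\|C\|=k+1$.
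\end{proof}

\begin{definition}
A \emph{frame} of length $\ell\geq1$ is a sequence $w=(A_i)_{i<\omega}$ such that $\{0,\dots,\ell\}\supseteq A_0\supseteq A_1\supseteq\cdots$ and $A_i=\{0,\ell\}$ for $i\geq\ell$. An \emph{$i$-interval} is an interval $[a,b)$ where $a<b$ are consecutive elements of $A_i$. The $0$-intervals are called \emph{levels}.

Let $1\leq e<\omega$ and $c<\omega$. A set $E$ of levels is \emph{$(e,c)$-thin} if $E=E_1\cup\dots\cup E_e$, where, inside each $i$-interval, at most $c$ of the $(i-1)$-intervals contain a level from $E_i$.
\end{definition}

Thinness is preserved by increasing $e$ or $c$. Any set of at most $c$ levels is $(e,c)$-thin. The union of an $(e,c)$-thin set and an $(e,c')$-thin set is $(e,c+c')$-thin.

Fix a frame of length $\ell$ and a nonempty set $S\subseteq2^\ell$. Write $S\rs a=\{s\rs a:s\in S\}$. A \emph{node} of $S$ at the level $[a,b)$ is an element $\nu$ of $S\rs a$. For such a node, put
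\[
S(\nu)=\{s\rs[a,b):\nu\subseteq s\in S\}.
\]
We call $S$ \emph{$(e,c)$-fat} if there is an $(e,c)$-thin set $E$ such that $\delta(S(\nu))\leq c(a+1)$ for every node $\nu$ at a level $[a,b)\notin E$. A \emph{reduction} of $S$ is a nonempty $S'\subseteq S$ with $\delta(S'(\nu))\leq\delta(S(\nu))+1$ for every node $\nu$ of $S'$.

\begin{lemma}\label{decide}
If $S=S_0\cup S_1$, then $S_0$ or $S_1$ contains a reduction of $S$.
\end{lemma}

\begin{proof}
Label each $s\in S$ with an $i<2$ such that $s\in S_i$, and label the nodes by backward induction on the levels. By Lemma \ref{norm}(3), we can give a node $\nu$ a label $i$ such that $\{\pi\in S(\nu):\nu\cup\pi\text{ has label }i\}$ is nonempty and has loss at most $\delta(S(\nu))+1$. Keep those $s\in S$ whose restrictions to the points of $A_0$ all have the same label as the empty node.
\end{proof}

\begin{definition}
Let $\Omega$ be the set of pairs $(w,s)$, where $w$ is a frame and $s$ is a binary string of the same length. For $X\subseteq\Omega$, put $X_w=\{s:(w,s)\in X\}$. Given $1\leq d\leq\omega$, we declare that $X\in\id_d^+$ if there are a finite $e\leq d$ and $c<\omega$ such that $X_w$ contains an $(e,c)$-fat set for infinitely many frames $w$.
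\end{definition}

\begin{proposition}
$\id_d$ is an $F_{\sigma\delta}$ $P$-ideal on $\Omega$.
\end{proposition}

\begin{proof}
The family $\id_d$ is hereditary and contains the finite sets. By Lemma \ref{norm}(1), $\Omega\notin\id_d$. A reduction of an $(e,c)$-fat set is $(e,c+1)$-fat, so Lemma \ref{decide} gives closure under finite unions. The complexity can be read from the definition, since the sections $X_w$ are finite.

Let $X^1\subseteq X^2\subseteq\cdots$ belong to $\id_d$. Choose increasing finite sets $B_n$ of frames, exhausting all frames, such that $X^n_w$ contains no $(\min(d,n),n)$-fat set when $w\notin B_n$. Put $X_w=X^n_w$ for $w\in B_{n+1}\setminus B_n$, and $X_w=\emptyset$ for $w\in B_1$. Then $X\in\id_d$, and $X$ almost contains every $X^n$.
\end{proof}

\section{How do $d+1$ steps add a Cohen real?}

Here we prove the first half of Theorem \ref{A}. The first $d$ steps are used to build frames whose long levels do not form a thin set. The last step then turns these frames into a Cohen real.

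We begin with the concatenation argument behind Theorem \ref{onestep}, stated for two models.

\begin{lemma}\label{concat}
Let $V\subseteq U$. Suppose that $U$ contains an ideal $\id$, a set $X\in\id^+$ and a map $\psi:X\to2^{<\omega}$ such that $\{y\in X:\psi(y)\notin D\}\in\id$ for every dense open $D\subseteq2^{<\omega}$ in $V$. Then forcing over $U$ with either $\mil(\id^+)$ or $\li$ adds a Cohen real over $V$.
\end{lemma}

\begin{proof}
Below the condition $X^{<\omega}$, concatenate the values of $\psi$ along the generic sequence. Let $T\leq X^{<\omega}$, let $\sigma$ be the string obtained from its stem, and let $D\in V$ be dense open. The set $\{s:\sigma^\frown s\in D\}$ is dense open and belongs to $V$. Since $succ_T(stem(T))$ is positive, it contains some $y$ with $\sigma^\frown\psi(y)\in D$. Extending the stem by $y$ forces that the concatenation meets $D$.
\end{proof}

We will use the following standard fact. If $D\subseteq2^{<\omega}$ is dense open, then for each $p$ there is a function $\pi_p:[p,p')\to2$, with $p'>p$, such that every string extending $\pi_p$ belongs to $D$.

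\begin{definition}
A \emph{$d$-tower} is a decreasing sequence $(A_i)_{i<d}$ of infinite subsets of $\omega$, each containing $0$. Its $i$-intervals and levels are defined as for frames. In a tower or a frame, a level is \emph{$(r,c)$-bushy} if it is $r$-long. An $(i+1)$-interval is \emph{$(r,c)$-bushy} if it contains more than $c$ many $(r,c)$-bushy $i$-intervals.

A $d$-tower is \emph{wide over $V$} if, for all $r\in V$, $c<\omega$ and $i<d$, infinitely many of its $i$-intervals are $(r,c)$-bushy.
\end{definition}

\begin{lemma}\label{tower}
Let $V=V_0\subseteq V_1\subseteq\dots\subseteq V_d$. Suppose that $V_d$ contains a sequence $(u_i)_{i<d}$ such that each $u_i\in V_{i+1}$ is unbounded over $V_i$. Then $V_d$ contains a $d$-tower that is wide over $V$.
\end{lemma}

\begin{proof}
Put $A_{-1}=\omega$. Given $A_{i-1}\in V_i$, let $A_i=\{a_k:k<\omega\}$, where $a_0=0$ and $a_{k+1}$ is the least element of $A_{i-1}$ above $\max(a_k,u_i(k))$. Then $A_i\in V_{i+1}$. For every $r'\in V_i$, infinitely many $i$-intervals are $r'$-long, since otherwise iterating $r'$ would give a bound for $u_i$ in $V_i$.

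This proves wideness for $i=0$. Let $i>0$ and fix $r\in V$ and $c$. By induction, the $(r,c)$-bushy $(i-1)$-intervals form an infinite set, and this set belongs to $V_i$. Hence there is $r'\in V_i$ such that every $r'$-long interval contains more than $c$ of them. Every $r'$-long $i$-interval is then $(r,c)$-bushy.
\end{proof}

\begin{theorem}\label{lower}
If $U\supseteq V$ contains a $d$-tower that is wide over $V$, then forcing over $U$ with either $\mil(\id_d^+)$ or $\lav(\id_d^+)$ adds a Cohen real over $V$.
\end{theorem}

\begin{proof}
Let $(A_i)_{i<d}$ be the tower. For $0<\ell\in A_0$, let $w_\ell$ be the frame whose $i$-th set is $(A_i\cap\ell)\cup\{\ell\}$ if $i<\min(d,\ell)$, and $\{0,\ell\}$ otherwise.

Fix $r\in V$, a finite $e\leq d$ and $c<\omega$. We claim that, for all large $\ell$, no $(e,c)$-thin set contains all the $r$-long levels of $w_\ell$. Indeed, by wideness, $w_\ell$ has an $(r,c)$-bushy $e$-interval for all large $\ell$; when $e=d$, this interval is $[0,\ell)$. Let $E_1\cup\dots\cup E_e$ be $(e,c)$-thin. Inside the bushy $e$-interval, choose a bushy $(e-1)$-interval containing no level from $E_e$. Inside that one, choose a bushy $(e-2)$-interval containing no level from $E_{e-1}$, and so on. We arrive at an $r$-long level that belongs to no $E_i$.

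Let $X=\{(w_\ell,s):0<\ell\in A_0,\ s\in2^\ell\}$, which is positive by Lemma \ref{norm}(1), and let $\psi(w_\ell,s)=s$. We verify the hypothesis of Lemma \ref{concat}. Let $D\in V$ be dense open. Placing sufficiently many functions $\pi_p$ one after another, we find $r\in V$ such that every $r$-long interval carries a test that is passed only by strings in $D$.

Let $S\subseteq2^\ell$ be $(e,c)$-fat for $w_\ell$, as witnessed by $E$. Adding to $E$ the levels that start below $c$ gives an $(e,2c)$-thin set. So, if $\ell$ is large, there is an $r$-long level $[a,b)\notin E$ with $a\geq c$. At this level the loss is at most $c(a+1)<(a+1)^2$. By Lemma \ref{norm}(2), $S$ meets $D$. It follows that $\{y\in X:\psi(y)\notin D\}\in\id_d$.
\end{proof}

Each step of the iteration of $\mil(\id_d^+)$ adds an unbounded real. Thus Lemma \ref{tower} and Theorem \ref{lower} prove Theorem \ref{A}(1).

\section{Why are $d$ steps not enough?}

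The proof of Theorem \ref{A}(2) rests on a numerical invariant of extensions. It counts how many different orders of magnitude, as measured by ground model functions, can occur in a short list of numbers.

\begin{definition}
For a finite set $F\subseteq\omega$, let $J_r(F)$ be the largest $k$ for which there are $x_0,\dots,x_k\in F$ with $x_{i+1}>r(x_i)$ for all $i<k$. Put $J_r(\emptyset)=0$.

Let $V\subseteq U$. We say that $U$ has \emph{height at most $j$} over $V$ if the following holds. Whenever $g\in\omega^\omega\cap V$ and $(F_t)_{t<\omega}\in U$ satisfy $F_t\subseteq[t,\infty)$ and $|F_t|\leq g(t)$, there is $r\in V$ with $J_r(F_t)\leq j$ for all $t$.
\end{definition}

Note that increasing $r$ can only decrease $J_r$.

\begin{lemma}\label{basic}
$V$ has height at most $0$ over itself. If $U$ has height at most $j$ over $V$, then $U$ contains no dominating real and no half Cohen real over $V$.
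\end{lemma}

\begin{proof}
For the first statement, take $r$ with $r(t)\geq\max F_t$ whenever $F_t\neq\emptyset$.

If $z$ is dominating and $z(t)>t$ for all $t$, then the sets $F_t=\{t,z(t),\dots,z^{j+1}(t)\}$ contradict the bound on the height. If $h$ is half Cohen, let $F_t$ be the $h(t)$-th member of a fixed enumeration of the $(j+2)$-element subsets of $[t,\infty)$. Given $r\in V$, some function in $V$ selects for each $t$ a set with $J_r=j+1$. Since $h$ agrees with this function somewhere, we again get a contradiction.
\end{proof}

The next lemma accounts for the increase of the height by one.

\begin{lemma}\label{sequence}
Let $U$ have height at most $j$ over $V$, and let $g\in V$. Suppose that $U$ contains a family of sets $G^{n,k}_t\subseteq[t,\infty)$, for $n,k<\omega$ and $t\geq n$, such that $|G^{n,k}_t|\leq g(t)$ and, for each pair $n,k$, only finitely many $G^{n,k}_t$ are nonempty. Then there is $r\in V$ such that, for every $n$, there are infinitely many $k$ with
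\[
J_r(G^{n,k}_t)\leq j+1\quad\text{for all }t\geq n.
\]
\end{lemma}

\begin{proof}
Work in $U$. For each $n$ we may pass to a subsequence in $k$. By compactness, we may assume that $G^{n,k}_t$ converges in $\mathcal{P}(\omega)$ to a set $G^n_t$, for every $t\geq n$. Then $G^n_t\subseteq[t,\infty)$ and $|G^n_t|\leq g(t)$. Passing to a further subsequence, we may assume that $G^{n,k}_t\cap k=G^n_t\cap k$ for all $t\geq n$, since only the indices $t<k$ matter.

The set $G_t=\bigcup_{n\leq t}G^n_t$ has at most $(t+1)g(t)$ elements. So there is $r\in V$ with $J_r(G_t)\leq j$ for all $t$. Let $b(k)$ be an upper bound for the finite set $\bigcup\{G^{n,k}_t:n\leq k,\ t\geq n\}$. By Lemma \ref{basic}, $b$ is not dominating. Increasing $r$, we may therefore assume that $b(k)\leq r(k)$ for infinitely many $k$.

For such $k$ and all $n\leq k$, we have $G^{n,k}_t\subseteq(G_t\cap k)\cup[k,r(k)]$. A sequence with $x_{i+1}>r(x_i)$ has at most one term in $[k,r(k)]$. Hence $J_r(G^{n,k}_t)\leq j+1$.
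\end{proof}

The following finite lemma is the core of the argument. It shows that, once the long levels have been made trivial, the choice of a string from a fat set creates no new orders of magnitude.

\begin{lemma}\label{finite}
Given $j<\omega$, a function $g\geq1$ and an increasing function $r_0$, there is a function $H$, computable from them, with the following property.

Fix a frame of length $\ell$ and a nonempty $S\subseteq2^\ell$ such that $|S(\nu)|=1$ for every node $\nu$ at an $r_0$-long level. Let $B\subseteq\omega$ be finite. For $t\in B$ and $s\in S$, let $F_t(s)\subseteq[t,\infty)$ have at most $g(t)$ elements.

Then there are sets $G_t\subseteq[t,\infty)$, for $t\in B$, with $|G_t|\leq H(t)$, such that the following holds. If $r$ satisfies $J_r(G_t)\leq j+1$ for all $t\in B$, then there is a nonempty $S'\subseteq S$ such that:
\begin{enumerate}[(i)]
\item $\delta(S'(\nu))\leq\delta(S(\nu))+a$ for every node $\nu$ of $S'$ at a level $[a,b)$;
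\item $J_{r\circ r}(F_t(s))\leq j+1$ for all $t\in B$ and $s\in S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F_t(s)\subseteq\{z_{t,i}(s):i<g(t)\}$, where $z_{t,i}(s)\geq t$. Put
\[
p(t)=(j+3)\sum_{t'\leq t}g(t').
\]
Let $a_t$ be the least element of $A_0$ that is at least $p(t)$, or $\ell$ if there is none. We claim that $|S\rs a_t|\leq2^{r_0(p(t))}$. This is clear if $a_t\leq p(t)$. Otherwise there is a level $[a,a_t)$ with $a<p(t)$. If this level is not $r_0$-long, then $a_t\leq r_0(p(t))$. If it is $r_0$-long, then $|S\rs a_t|=|S\rs a|\leq2^{p(t)}$.

A \emph{task} is a triple $(t,\nu,i)$ with $t\in B$, $\nu\in S\rs a_t$ and $i<g(t)$. List the tasks so that their first entries do not decrease. The number of tasks with first entry at most $t$ is bounded by
\[
N(t)=\sum_{t'\leq t}g(t')\,2^{r_0(p(t'))}.
\]
We carry out the tasks in order. Each one shrinks the current subset of $S$ in one of $j+2$ possible ways.

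Suppose that the current set is $\tilde S$ and the task is $(t,\nu,i)$. Let $R_0=\{s\in\tilde S:\nu\subseteq s\}$. If $R_0$ is empty, do nothing. Otherwise, for $q=0,\dots,j+2$, let $\theta_q$ be the least number such that $R_q$ has a reduction on which $z_{t,i}\leq\theta_q$, and let $R_{q+1}$ be such a reduction. Every nonempty set is a reduction of itself, so
\[
\theta_0\geq\theta_1\geq\dots\geq\theta_{j+2}\geq t.
\]
Let $q\leq j+1$. By the minimality of $\theta_{q+1}$, no reduction of $R_{q+1}$ satisfies $z_{t,i}<\theta_{q+1}$ everywhere. By Lemma \ref{decide}, $R_{q+1}$ therefore has a reduction $R'_q$ on which
\[
\theta_{q+1}\leq z_{t,i}\leq\theta_q.
\]
The \emph{outcome $q$} of the task is to replace $R_0$ by $R'_q$ in $\tilde S$. This raises the loss by at most $q+2\leq j+3$ at the nodes extending $\nu$, and does not change it at the other nodes.

Fix all these choices for every possible sequence of outcomes. Let $G_t$ consist of all the numbers $\theta_q$ that arise, after any sequence of earlier outcomes, in a task with first entry $t$. Then
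\[
|G_t|\leq H(t):=(j+3)\,N(t)\,(j+2)^{N(t)}.
\]

Now suppose that $J_r(G_t)\leq j+1$ for all $t\in B$. In each task with $R_0\neq\emptyset$ there is $q\leq j+1$ with $\theta_q\leq r(\theta_{q+1})$. Take such an outcome every time, and let $S'$ be the final set.

A node $\mu$ at a level $[a,b)$ is affected only by the tasks $(t,\mu\rs a_t,i)$ with $a_t\leq a$, and these satisfy $p(t)\leq a$. Its loss thus grows by at most $(j+3)\sum\{g(t):p(t)\leq a\}\leq a$. This proves (i).

Let $s\in S'$ and $t\in B$. For every $z\in F_t(s)$ there is $\theta(z)\in G_t$ with $\theta(z)\leq z\leq r(\theta(z))$. If $z'>r(r(z))$, then $r(\theta(z'))>r(r(\theta(z)))$, and so $\theta(z')>r(\theta(z))$. Hence $J_{r\circ r}(F_t(s))\leq J_r(G_t)$, which proves (ii).
\end{proof}

\begin{theorem}\label{upper}
Let $j<d$, and let $U$ have height at most $j$ over $V$. Then every generic extension of $U$ by $\mil(\id_d^+)$ has height at most $j+1$ over $V$.
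\end{theorem}

\begin{proof}
Work in $U$. Let $g\in V$, with $g\geq1$, and let $T$ force that $\dot F_t\subseteq[t,\infty)$ and $|\dot F_t|\leq g(t)$ for all $t$. Fix an injection $\lambda:\Omega^{<\omega}\to\omega$ with $\lambda(\emptyset)=0$ and $\lambda(u)<\lambda(u^\frown y)$.

We recursively define a tree $\Lambda\subseteq\Omega^{<\omega}$ and conditions $T^u$ for $u\in\Lambda$, starting with $T^\emptyset=T$. Given $T^u$, let $\tau_u$ be its stem and let $X^u=succ_{T^u}(\tau_u)$. For each $y\in X^u$, put $u^\frown y$ in $\Lambda$, and choose $T^{u^\frown y}\leq(T^u)_{\tau_u{}^\frown y}$ deciding $\dot F_t$ for all $t<\lambda(u^\frown y)$. Let $F^u_t(y)$ be the value it decides if $\lambda(u)\leq t<\lambda(u^\frown y)$, and $\emptyset$ otherwise.

It suffices to find $r^*\in V$ and positive sets $Y^u\subseteq X^u$ such that
\begin{equation}\label{goal}
J_{r^*}(F^u_t(y))\leq j+1\quad\text{for all }u\in\Lambda,\ y\in Y^u\text{ and }t.
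\end{equation}
Indeed, let $\Lambda'$ be the subtree of $\Lambda$ in which each $u$ has successor set $Y^u$. The initial segments of the nodes $\tau_u$, for $u\in\Lambda'$, form a condition $T'\leq T$ with $T'_{\tau_u}\leq T^u$. Along any branch of $\Lambda'$, each $t$ lies in an interval $[\lambda(u),\lambda(u^\frown y))$. Hence $T'$ forces $J_{r^*}(\dot F_t)\leq j+1$ for all $t$.

For each $u$, choose a finite $e_u$ with $j<e_u\leq d$, a number $c_u$, distinct frames $w^{u,k}$ for $k<\omega$, and $(e_u,c_u)$-fat sets $S^{u,k}\subseteq X^u_{w^{u,k}}$. We apply Lemma \ref{sequence} twice, using $n=\lambda(u)$ as the index of $u$.

\emph{Step 1: making the long levels trivial.} In a frame of length $\ell$, for $t<\ell$, let $x_i(t)$ be the least element of $A_i$ above $t$. Apply Lemma \ref{sequence} to the sets
\[
\{t,x_0(t),\dots,x_{j+1}(t)\},
\]
computed in $w^{u,k}$ for $\lambda(u)\leq t<\ell$, and taken to be empty for $t\geq\ell$. We get $r_0\in V$ and, after passing to subsequences in $k$, we may assume that $J_{r_0}\leq j+1$ on all these sets.

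Fix $u$ and $k$. Let $[a,b)$ be an $r_0$-long level of $w^{u,k}$ with $a\geq\lambda(u)$. Since $x_0(a)=b>r_0(a)$, there is $i$ with $1\leq i\leq j+1$ and $x_i(a)\leq r_0(x_{i-1}(a))$. Put this level in $E_i$. If $[a',b')$ is a level in the same $i$-interval but in a later $(i-1)$-interval, then
\[
b'\leq x_i(a)\leq r_0(x_{i-1}(a))\leq r_0(a'),
\]
so $[a',b')$ is not $r_0$-long. Therefore, inside each $i$-interval, at most one $(i-1)$-interval contains a level from $E_i$. At most $\lambda(u)$ levels start below $\lambda(u)$. We conclude that the $r_0$-long levels of $w^{u,k}$ form a $(j+1,\lambda(u)+1)$-thin set.

Now shrink $S^{u,k}$, going through the levels in increasing order. At each node $\nu$ at an $r_0$-long level, keep only one element of $S^{u,k}(\nu)$. The successor sets of the surviving nodes at the other levels do not change. As $j+1\leq e_u$, the new set $S^{u,k}$ is $(e_u,c_u+\lambda(u)+1)$-fat.

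\emph{Step 2: controlling the sets $F^u_t$.} Let $H$ be given by Lemma \ref{finite} for $j$, $g$ and $r_0$, and note that $H\in V$. Apply that lemma to $S^{u,k}$ and the sets $F^u_t(w^{u,k},s)$, with $B$ the finite set of those $t$ for which one of these sets is nonempty. We obtain sets $G^{u,k}_t$ of size at most $H(t)$, and we put $G^{u,k}_t=\emptyset$ for $t\notin B$.

By Lemma \ref{sequence}, there is $r\in V$ such that, for each $u$, infinitely many $k$ satisfy $J_r(G^{u,k}_t)\leq j+1$ for all $t\geq\lambda(u)$. For each such $k$, Lemma \ref{finite} provides a subset of $S^{u,k}$, which is $(e_u,c_u+\lambda(u)+2)$-fat by (i). Let $Y^u$ consist of the pairs $(w^{u,k},s)$ with $s$ in these subsets. Then $Y^u$ is positive, and (ii) gives \eqref{goal} with $r^*=r\circ r$.
\end{proof}

By Lemma \ref{basic} and Theorem \ref{upper}, the model obtained after finitely many steps $n\leq d$ has height at most $n$ over $V$. It therefore contains no half Cohen real over $V$. This completes the proof of Theorem \ref{A}.

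\begin{coro}
Assume $\CH$. The iteration of $\mil(\id_\omega^+)$ of length $\omega_2$ forces $\cov(\mathcal{M})=\aleph_2$, although no finite iteration of this forcing adds a Cohen real.
\end{coro}

\begin{proof}
Given a condition and $\alpha<\omega_2$, take $\beta\geq\alpha$ above its support. By Lemma \ref{tower} and Theorem \ref{lower}, the condition can be extended at the coordinate $\beta+\omega$ to force a Cohen real over the $\beta$-th model. Finally, $\mathfrak{c}=\aleph_2$ in the last model, and any $\aleph_1$ reals of that model appear at an intermediate stage.
\end{proof}

The same ideals separate Miller forcing from Laver forcing, in contrast with Theorem \ref{onestep}.

\begin{coro}
For every $d$, the forcing $\lav(\id_d^+)$ adds no Cohen real, but its two-step iteration does.
\end{coro}

\begin{proof}
The first statement follows from Theorems \ref{A} and \ref{onestep}. Using a dominating real, choose $A_0$ so that, for every $r\in V$, almost all levels are $r$-long. Choose $A_{i+1}\subseteq A_i$ so that the $k$-th $(i+1)$-interval contains at least $k$ many $i$-intervals. This tower is wide over $V$, and Theorem \ref{lower} applies.
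\end{proof}

We have not determined whether the first Cohen real for $\id_\omega$ appears at stage $\omega$ or at stage $\omega+1$. More generally:

\begin{question}
Which infinite ordinals occur as the least length of an iteration of $\mil(\id^+)$ that adds a Cohen real, for a Borel ideal $\id$?
\end{question}

\section{When does an iteration of $\li$ add Cohen reals?}

In this section we prove Theorem \ref{B}. Fix a Borel ideal $\id$ on $\omega$. The second part of the theorem is a form of the two-step mechanism of \cite{Mi} mentioned in the Introduction.

\begin{proof}[Proof of Theorem \ref{B}(2)]
Let $U$ be an extension of $V$ by $\li$ in which $(*)$ holds. Since $U$ contains a dominating real, it contains a partition of $\omega$ into consecutive intervals $I_n$ such that, for every $r\in V$, almost all $I_n$ are $r$-long. Let $f(n)=2^{|I_n|}$, and identify $f(n)$ with $2^{I_n}$. Let $\varphi:X\to\mathcal{P}_f$ witness $\hc_f\leq_K\id\rs X$, and let $\psi(y)$ be the binary string obtained by joining the entries of $\varphi(y)$.

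Let $D\in V$ be dense open. There are $x\in\prod_nf(n)$ and $n_0$ such that, for $n\geq n_0$, every string extending $x(n)$ belongs to $D$. If $\psi(y)\notin D$, then $\varphi(y)$ disagrees with $x$ at every $n\geq n_0$ in its domain. So $\varphi(y)\in H_{x'}$ for one of the finitely many $x'$ that agree with $x$ from $n_0$ on. Hence $\{y\in X:\psi(y)\notin D\}\in\id$, and Lemma \ref{concat} applies.
\end{proof}

For the first part, fix $f$ such that $\hc_f\not\leq_K\id\rs X$ for all $X\in\id^+$. This is a $\mathbf{\Pi}^1_2$ statement, so it holds in every generic extension by Shoenfield's theorem. We will derive from it a property that is preserved under iteration.

Put $\pi(l)=\prod_{i<l}f(i)$, so that $\pi(l)\geq2^l$. By recursion on $m$, and for fixed $m$ on $c$, define
\begin{gather*}
K_m=\prod_{i<m}k(i),\qquad h_0(m)=1,\\
h_{c+1}(m)=K_m\cdot\pi\bigl((m+1)K_mh_c(m)\bigr),\qquad k(m)=h_{m+1}(m).
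\end{gather*}
Each $h_c$ is nondecreasing, and
\begin{equation}\label{growth}
(m+2)\,h_c(m)\leq h_{c+1}(m).
\end{equation}

A \emph{slalom of class $c$} is a function $L$ with $L(m)\subseteq k(m)$ and $|L(m)|\leq h_c(m)$ for all $m$. By a slalom we mean a slalom of some class. A real $x\in\prod_mk(m)$ \emph{avoids} $L$ on a set $A\subseteq\omega$ if $x(m)\notin L(m)$ for all $m\in A$. It \emph{covers} a set $N$ if it eventually avoids every slalom in $N$.

By \eqref{growth}, a finite union of slaloms is a slalom. Also, every countable set is covered by some $x$. Indeed, list its slaloms as $L^i$, inserting empty ones if necessary, so that $L^i$ has class $i$, and choose $x(m)\in k(m)\setminus\bigcup_{i\leq m}L^i(m)$.

The passage from slaloms to functions in the next proof is Bartoszy\'nski's \cite{Bar}.

\begin{lemma}\label{game}
Let $n\geq c$ and $X\in\id^+$. For each $y\in X$, let $L_y$ be a slalom of class $c$ with only finitely many nonempty values. Then there is a slalom $L$ of class $c+1$ such that, whenever $x$ avoids $L$ on $[n,\infty)$,
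\[
Y_x:=\{y\in X:x\text{ avoids }L_y\text{ on }[n,\infty)\}\in\id^+.
\]
\end{lemma}

\begin{proof}
Let $l(m)=K_mh_c(m)$ and $s(m)=\pi((m+1)l(m))$. For $m\geq n$ we have $s(m)\leq k(m)$. Consider the game with rounds $m=n,n+1,\dots$, in which Player I plays a subset of $k(m)$ of size $s(m)$ and Player II picks an element $x(m)$ of it. Player II wins if $Y_x\in\id^+$. This game is Borel, so it is determined by Martin's theorem \cite{Ma}.

Suppose that Player I has a winning strategy. At most $K_m$ different sets can be played by this strategy in round $m$. Let $L^*_y(m)$ be the set of all $e<s(m)$ such that the $e$-th element of one of these sets belongs to $L_y(m)$. Then $|L^*_y(m)|\leq l(m)$. Given $e\in\prod_{m\geq n}s(m)$, Player II loses by picking the $e(m)$-th element in each round $m$. Therefore
\begin{equation}\label{small}
\{y\in X:\forall m\geq n\ e(m)\notin L^*_y(m)\}\in\id.
\end{equation}

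Divide $\omega$ into consecutive intervals $I_m$, for $m\geq n$, with $|I_m|=l(m)$. Since $I_m\subseteq(m+1)l(m)$, we can fix a surjection from $s(m)$ onto $\prod_{i\in I_m}f(i)$. We regard the elements of $s(m)$ as codes for their images. For $y\in X$, choose $\varphi(y)\in\mathcal{P}_f$ that agrees with every function coded by an element of $L^*_y(m)$ at some point of $I_m$, for all $m\geq n$. This is possible because $|L^*_y(m)|\leq|I_m|$ and almost all $L^*_y(m)$ are empty.

Given $z\in\prod_if(i)$, let $e(m)$ be a code for $z\rs I_m$. Then $\varphi^{-1}[H_z]$ is contained in the set in \eqref{small}. Thus $\hc_f\leq_K\id\rs X$, contrary to the choice of $f$.

So Player II has a winning strategy $\sigma$. To certain sequences $\xi\in\prod_{n\leq i<m}k(i)$ we recursively assign a position $P_\xi$, consistent with $\sigma$, in which the moves of Player II are $\xi$. We start with the empty position. Call $v<k(m)$ \emph{safe} for $\xi$ if it is the reply of $\sigma$ to some move at $P_\xi$. In that case, use one such move to define $P_{\xi^\frown v}$.

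Fewer than $s(m)$ values are unsafe for $\xi$, since otherwise Player I could play a set of unsafe values. For $m\geq n$, let $L(m)$ be the set of values that are unsafe for some $\xi$ at round $m$, and put $L(m)=\emptyset$ for $m<n$. Then $|L(m)|\leq K_ms(m)=h_{c+1}(m)$. If $x$ avoids $L$ on $[n,\infty)$, then $x\rs[n,\infty)$ is the sequence of moves of Player II in a play according to $\sigma$. Hence $Y_x\in\id^+$.
\end{proof}

Fix an injection $\lambda:\omega^{<\omega}\to\omega$ with $\lambda(\tau)<\lambda(\tau^\frown y)$. Below, $N$ is a countable elementary submodel of a large $H(\chi)$ containing $\id$, $f$ and $\lambda$.

\begin{lemma}\label{switch}
Let $x$ cover $N$. Suppose that $N$ contains a name $\dot L$ for a slalom of class $c$, a dense open set $D\subseteq\li$, and a family of conditions $(T^n)_{n\in B}$, where $B\subseteq\omega$ and $\lambda(stem(T^n))\geq n$. Then, for all but finitely many $n\in B$, there is $S\leq_0T^n$ in $N$ such that:
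\begin{enumerate}[(a)]
\item every branch of $S$ has an initial segment $\rho$ with $S_\rho\in D$;
\item $S$ forces that $x$ avoids $\dot L$ on $[n,\lambda(stem(S)))$;
\item for every $\tau\in S$ extending the stem, the set of $y\in succ_S(\tau)$ such that $S_{\tau^\frown y}$ forces that $x$ avoids $\dot L$ on $[\lambda(\tau),\lambda(\tau^\frown y))$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $N$. Every condition $T$ has a $\leq_0$-extension satisfying (a). To see this, call a node $\tau$ extending the stem good if $T_\tau$ has such an extension. A node with a positive set of good successors is good. So, if the stem were not good, there would be a condition $T'\leq_0T$ without good nodes, and $T'$ would have no extension in $D$.

The forcing $\li$ has the pure decision property for names with finitely many possible values (see \cite{GNR}). By fusion, we can thus choose $S^n\leq_0T^n$ satisfying (a) such that $S^n_\tau$ decides $\dot L\rs\lambda(\tau)$ for each $\tau\in S^n$ extending the stem. Let $L^n_\tau$ be the decided value, extended by empty sets.

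For each such $\tau$ with $\lambda(\tau)\geq c$, apply Lemma \ref{game} to the slaloms $L^n_{\tau^\frown y}$, for $y\in succ_{S^n}(\tau)$, with $\lambda(\tau)$ as the starting point. This gives a slalom $M^n_\tau$ of class $c+1$. Put
\[
L(m)=\bigcup_{n\in B,\ n\leq m}\Bigl(L^n_{stem(S^n)}(m)\cup\bigcup_{c\leq\lambda(\tau)\leq m}M^n_\tau(m)\Bigr).
\]
By \eqref{growth}, $L$ is a slalom of class $c+3$.

Since $L\in N$, the real $x$ avoids $L$ on $[n_0,\infty)$ for some $n_0\geq c$. For $n\in B$ with $n\geq n_0$, the condition $S^n$ satisfies (b) and (c).
\end{proof}

We now recall Shelah's preservation theorem in the form given by Goldstern \cite[Section 5]{Go} (see also \cite[Section 6.1]{BJ}). Code a slalom $L$ of class $c$ by the real $z$ such that $z(0)=c$ and $z(m+1)$ is the number of $L(m)$. The codes form a closed subset of $\omega^\omega$. Write $z\sqsubseteq_nx$ if $x$ avoids $L$ on $[n,\infty)$. These relations are closed and increase with $n$, and every countable set is covered. These are the standing assumptions of that theorem.

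A forcing $\mathbb{P}$ \emph{preserves $\sqsubseteq$} if the following holds. Suppose that $\mathbb{P}\in N$ and $x$ covers $N$. Suppose that $N$ contains finitely many names $\dot z_i$ for codes, codes $z_i^*$, and a decreasing sequence $(p_n)_{n<\omega}$ with $p_n\Vdash\dot z_i\rs n=z_i^*\rs n$. Suppose also that $z_i^*\sqsubseteq_{n_i}x$ for each $i$. Then there is an $N$-generic $q\leq p_0$ forcing that $x$ covers $N[\dot G]$ and that $\dot z_i\sqsubseteq_{n_i}x$ for each $i$.

The theorem says that a countable support iteration of proper forcings, each forced to preserve $\sqsubseteq$, preserves $\sqsubseteq$.

\begin{proposition}\label{preserves}
$\li$ preserves $\sqsubseteq$.
\end{proposition}

\begin{proof}
Let $N,x,\dot z_i,z_i^*,p_n,n_i$ be as above. Enumerate the dense open sets in $N$ as $(D_j)_{j<\omega}$. Choose names $\dot M_j\in N$, each for a slalom of a fixed class, such that it is forced that:
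\begin{itemize}
\item $\dot M_j(m)\subseteq\dot M_{j+1}(m)$ for all $j$ and $m$;
\item every slalom in $N[\dot G]$ is pointwise contained in some $\dot M_j$.
\end{itemize}
To do so, consider, for each name $\dot L\in N$ and each $c$, the name that equals $\dot L$ if $\dot L$ is a slalom of class $c$ and is the empty slalom otherwise. Then take finite unions of these names. Since $p_1$ decides the classes of the $\dot z_i$, we may also assume that $p_1$ forces the slaloms coded by the $\dot z_i$ to be pointwise contained in $\dot M_0$.

In $N$, choose $T^n\leq p_{n+1}$ with $\lambda(stem(T^n))\geq n$. Apply Lemma \ref{switch} to this family, $\dot M_0$ and $D_0$. We obtain $n\geq\max_in_i$ and a condition $R^0\leq_0T^n$ in $N$ satisfying (a)--(c). By (b) and $R^0\leq p_{n+1}$, this condition forces that $x$ avoids the slalom coded by $\dot z_i$ on $[n_i,\lambda(stem(R^0)))$.

We build $q\leq_0R^0$ recursively, starting with $R^0$ at stage $0$. At stage $j$ we deal with conditions $R\in N$ that satisfy (a) for $D_j$ and (c) for $\dot M_j$. Given such an $R$, apply Lemma \ref{switch} to $\dot M_{j+1}$, $D_{j+1}$ and the family of conditions $R_\tau$, indexed by $\lambda(\tau)$, for $\tau\in R$ extending the stem. There is $h>|stem(R)|$ such that every $\tau\in R$ of length $h$ has a condition $S^\tau\leq_0R_\tau$ as in that lemma.

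From the stem of $R$ up to length $h$, keep at each node only the positive set of successors given by (c). Above each surviving node $\tau$ of length $h$, continue with $S^\tau$ at stage $j+1$. The nodes kept in this construction form a condition $q$.

Let $G$ be generic with $q\in G$. The generic branch passes through the stems of conditions $R^0\geq R^1\geq\cdots$, where $R^j\in N\cap G$ was used at stage $j$. Property (a) of $R^j$ says that a certain tree is well founded, so it remains true in $V[G]$. Hence $G$ meets $D_j\cap N$, and $q$ is $N$-generic.

Put $m_j=\lambda(stem(R^j))$. By the choice of successors, $x$ avoids $\dot M_j[G]$ on $[m_j,m_{j+1})$. As these slaloms increase with $j$, the real $x$ avoids $\dot M_j[G]$ on $[m_j,\infty)$. Thus $x$ covers $N[G]$. The case $j=0$, together with the choice of $R^0$, gives $\dot z_i[G]\sqsubseteq_{n_i}x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
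Proposition \ref{preserves} holds in every generic extension, with the same $f$. So every iteration of $\li$ preserves $\sqsubseteq$. In particular, every slalom in the resulting model is eventually avoided by a real from $V$. A Cohen real over $V$ would give $z\in\prod_mk(m)$ that agrees infinitely often with every element of $V\cap\prod_mk(m)$. Then $m\mapsto\{z(m)\}$ would be a slalom of class $0$ that no real from $V$ eventually avoids.
\end{proof}

For the last assertion of Theorem \ref{B}, suppose that two steps add no Cohen real. By part (2), $(*)$ fails after the first step. The rest of the iteration is an iteration of $\li$ over that model, and part (1) applies to it.

\begin{coro}
Assume $\CH$, and let $\id$ be a Borel ideal. If the two-step iteration of $\li$ adds no Cohen real, then the iteration of length $\omega_2$ forces $\cov(\mathcal{M})=\aleph_1$.
\end{coro}

\begin{proof}
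The model obtained after the first step satisfies $\CH$, and the meager Borel sets coded in it cover the reals of the final model.
\end{proof}

\begin{coro}\label{equiv}
Assume that there is a measurable cardinal. For a Borel ideal $\id$, the following are equivalent:
\begin{enumerate}
\item some iteration of $\li$ adds a Cohen real;
\item the two-step iteration of $\li$ adds a Cohen real;
\item for every $f\in\omega^\omega$ with values at least $2$, there is $X\in\id^+$ such that $\hc_f\leq_K\id\rs X$.
\end{enumerate}
\end{coro}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorem \ref{B}(1). Statement (3) is $\mathbf{\Pi}^1_3$. By the Martin--Solovay theorem \cite{MS}, such statements are preserved by forcings of size less than a measurable cardinal. So (3) implies (2) by Theorem \ref{B}(2).
\end{proof}

The measurable cardinal is used only to carry $(*)$ through the first step.

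\begin{question}
Are statements (1) and (2) of Corollary \ref{equiv} equivalent in $\mathsf{ZFC}$?
\end{question}

\end{document}
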